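\documentclass[11pt, a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The optimal relative Clifford inequality]{The optimal relative Clifford inequality in arbitrary relative dimension}
\author{Claude}
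\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in Tong Zhang's relative Clifford inequality, which bounds the continuous rank of a nef divisor by its volume on a variety fibered over a base of maximal Albanese dimension. The divisor need not be relatively special, and the fibers may have any dimension. The constant depends only on the dimension of the base and on the degree and genus of a curve section of the fiber. We also find the best constant when no curve section is assumed to exist.

As applications, we show that Zhang's question of Reid's type has a positive answer exactly when the Albanese fibers have dimension at most two, and we obtain an optimal slope inequality for polarized families over curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a divisor $L$ of degree $d \ge 0$ on a smooth projective curve $C$ of genus $g$, the theorems of Clifford and Riemann--Roch combine into the bound
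\begin{equation} \label{classical}
h^0(C, L) \le \#(\Gamma_g \cap [0,d]), \qquad \Gamma_g := \{0, 2, 4, \dots, 2g, 2g+1, 2g+2, \dots\}.
\end{equation}
Zhang \cite[Theorem 1.3]{Zh} found a relative counterpart in the special range. Let $f: X \to Y$ be a fibration by curves of genus $g \ge 2$, where $\dim X = n$ and $Y$ has maximal Albanese dimension. If $L$ is nef and has degree $0 < d \le 2g-2$ on the fibers, he proved that
\begin{equation} \label{zhang}
h^0_f(X, L) := \min_{\alpha \in \Pic^0(Y)} h^0(X, \CO_X(L) \otimes f^*\alpha) \le \left(\frac{1}{2n!} + \frac{n-\varepsilon}{n!\, d}\right) L^n,
\end{equation}
with $\varepsilon \in \{\frac12, 1\}$. His examples do not attain this bound when $n, d \ge 3$.

In this paper we find the optimal form of \eqref{zhang}, for all $d$ and $g$ and for fibers of any dimension. We also obtain
\begin{itemize}
\item[(i)] a complete answer to the geographical question that closes \cite{Zh};
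\item[(ii)] an optimal slope inequality for polarized families over curves.
\end{itemize}
Varieties are complex and projective.

\subsection{Relative Clifford inequality}

\begin{defi}
A \emph{polarized fibration} $(f: X \to Y, L)$ consists of a fibration of normal varieties with general fiber $F$, and a nef $\QQ$-Cartier $\QQ$-divisor $L$ on $X$ which is Cartier near $F$ and big on $F$. We always write
$$
n = \dim X, \qquad k = \dim Y \ge 1, \qquad e = n-k \ge 1, \qquad d = (L|_F)^e \ge 1.
$$
A \emph{curve section} of $F$ is a smooth irreducible curve which is the scheme-theoretic intersection of $e-1$ members of $|L|_F|$.
\end{defi}

If $e = 1$, then $F$ is its own curve section. For $e \ge 2$, Bertini's theorem provides one whenever $|L|_F|$ is base point free. Set
\begin{equation} \label{constant}
c(k,d,g) := \frac{1}{k!\, d} \max\Bigg\{ \sum_{s \in \Gamma_g,\ s \le d} \Big(1 - \frac{s}{d}\Big)^k, \ \frac{d+1-g}{k+1} \Bigg\}.
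\end{equation}

\begin{theorem} \label{main}
Let $(f: X \to Y, L)$ be a polarized fibration with $Y$ of maximal Albanese dimension.
\begin{itemize}
\item[(1)] If the general fiber has a curve section of genus $g$, then
$$
h^0_f(X, L) \le c(k,d,g)\, L^n.
$$
For $d \le 2g$, this reads
$$
h^0_f(X, L) \le \frac{L^n}{k!\, d^{k+1}} \sum_{i=0}^{\lfloor d/2 \rfloor} (d-2i)^k.
$$
\item[(2)] With no assumption on the fiber,
$$
h^0_f(X, L) \le c(k,d,0)\, L^n = \frac{1^k + 2^k + \cdots + d^k}{k!\, d^{k+1}}\, L^n.
$$
\item[(3)] For all $n > k \ge 1$, $d \ge 1$ and $g \ge 0$, each of these bounds is attained with $X$ smooth and $L$ big. If $e \ge 2$, the bound in (2) is attained with $K_X - L$ big as well.
\end{itemize}
\end{theorem}

The constants do not depend on $e$. By (3), the assumption on the curve section cannot be replaced by subcanonicity of $L$ when $e \ge 2$.

\begin{remark}
In the setting of \eqref{zhang}, part (1) is strictly stronger for all $n, d \ge 3$, even when $\varepsilon = 1$. Indeed, convexity gives
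$$
\sum_{1 \le i \le d/2} \Big(1 - \frac{2i}{d}\Big)^{n-1} \le \frac12 \int_1^d \Big(1-\frac{x}{d}\Big)^{n-1} dx = \frac{d}{2n}\Big(1-\frac1d\Big)^n < \frac{d-2}{2n}.
$$
For large $d$, the effect is to replace $n - \varepsilon$ by $n/2$. For $3$-folds, the optimal constant is $\frac{(d+1)(d+2)}{12d^2}$, while \eqref{zhang} gives at best $\frac{d+4}{12d}$.
\end{remark}

The next result extends \cite[Corollary 1.4 (ii)]{Zh}, which concerns $e = 1$ and $d = 2$.

\begin{theorem} \label{equality}
In Theorem \ref{main} (1), assume that $L$ is big. The inequality is strict if $Y$ is not birational to an abelian variety. It is also strict if $k \ge 2$, $3 \le d \le 2g$, and the curve section is not hyperelliptic.
\end{theorem}

\subsection{Geographical slope and a question of Reid's type}
Let $X$ be minimal of general type, with Albanese fibers that are curves of genus $g$. Applying Theorem \ref{main} to $K_X$, with generic vanishing as in \cite[\S 8.2]{Zh}, gives
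$$
K_X^n \ge \frac{2(n-1)!\,(g-1)^n}{1^{n-1} + \cdots + (g-1)^{n-1}}\, \chi(X, \omega_X).
$$
This improves \cite[Theorem 1.1]{Zh} for $n, g \ge 3$. We do not claim that it is optimal for canonical divisors. For Albanese fibers of any dimension, Zhang posed the following problem.

\begin{ques}[{\cite[Question 11.1]{Zh}}] \label{question}
Fix $0 < k < n$. Do there exist positive rational numbers $a_1 < a_2 < \cdots$ tending to $2(k+1)!$ with the following property? Whenever a smooth $n$-fold $X$ of general type and Albanese dimension $k$ satisfies $\vol(K_X) < a_m \chi(X, \omega_X)$, its general Albanese fiber $F$ has $\vol(K_F) \le m$.
\end{ques}

The answer is shown in \cite{Zh} to be positive when $k = n-1$ or $n \le 3$.

\begin{theorem} \label{reid}
Question \ref{question} has a positive answer if and only if $n - k \le 2$. More precisely:
\begin{itemize}
\item[(1)] If $n - k = 2$, then every such $X$ satisfies
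$$
\chi(X, \omega_X) \le \left( \frac{1}{2(k+1)!} + \frac{3}{k!\, \vol(K_F)} \right) \vol(K_X).
$$
\item[(2)] If $n - k \ge 3$, there are such $X$ with $\vol(K_F)$ arbitrarily large and $\vol(K_X) < \frac74 (k+1)!\, \chi(X, \omega_X)$.
\end{itemize}
\end{theorem}

\subsection{Slope inequality for polarized families}

\begin{theorem} \label{slope}
Let $(f: X \to Y, L)$ be a polarized fibration over a smooth curve, whose general fiber has a curve section of genus $g$. Then
$$
\deg f_*\CO_X(L) \le c(1,d,g)\, L^n,
$$
and the constant is optimal for all $n$, $d$ and $g$.
\end{theorem}

Suppose that $|L|_F|$ is base point free and $f_*\CO_X(L)$ is nef. Codogni, Tasin and Viviani \cite[Theorem E (2)]{CTV} proved $L^n \ge \lambda \deg f_*\CO_X(L)$ with $\lambda = \frac{2d}{d+e}$, and with $\lambda = \frac{4d}{d+2e}$ if $e \ge 2$ and $\kappa(F) \ge 0$. They left sharpness open for $e \ge 2$. Theorem \ref{slope} raises these constants to $\frac{2d}{d+1}$ and $d^2/\lfloor (d+1)^2/4 \rfloor$, since $d \le 2g-2$ in the second case by adjunction.

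\subsection{Idea of the proof}
Theorem \ref{main} follows by Pardini's covering trick \cite{Pa} from a bound valid over any base, which takes the place of \cite[Theorem 1.6]{Zh}.

\begin{theorem}[Clifford inequality over any base] \label{anybase}
Let $(f: X \to Y, L)$ be a polarized fibration, and let $H$ be a big and base point free divisor on $Y$.
\begin{itemize}
\item[(1)] If the general fiber has a curve section of genus $g$, then
$$
h^0(X, L) \le c(k,d,g)\,(L + kf^*H)^n.
$$
\item[(2)] In general, $h^0(X, L) \le c(k,d,0)\,(L + kf^*H)^n + e - 1$.
\end{itemize}
\end{theorem}

Expanding sections along $F$ breaks $H^0(X,L)$ into linear series $W_u$ on $F$, indexed by $u \in \NN^k$. If $F$ is a curve, the degree of $W_u$ bounds from below the length of the fiber over $u$ of an Okounkov body. By nefness, the fiber over $0$ has length at least $d$. The Brunn--Minkowski inequality then leaves an extremal problem for concave functions of one variable, which can be solved exactly. If $e \ge 2$, each $W_u$ loses up to $e-1$ dimensions on restriction to the curve section, and a mixed volume estimate compensates for this loss.

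\subsection{Comparison with other methods}
Zhang derives \eqref{zhang} from iterated filtrations along pencils. In arbitrary relative dimension, Barja \cite[Main Theorem (iii)]{Ba} proved $L^n \ge k!\, h^0_f(X,L)$ for nef and relatively big line bundles. Theorem \ref{main} (2) improves this for every $d \ge 2$. Jiang \cite[Theorem 3.1]{Ji} gave bounds in terms of irrationality invariants of $F$ when the continuous moving part of $L$ is big, using the continuous rank functions of \cite{BPS1}. For canonical divisors of $3$-folds fibered over curves, see \cite{HZ}.

We use instead the convex bodies of Okounkov, as developed in \cite{LM, KK}. Flags cut out by members of the given linear system appear in \cite{Se}, and Lemma \ref{delta} is in the spirit of Fujita's $\Delta$-genus \cite{Fu}. The use of Harder--Narasimhan filtrations is due to Xiao \cite{Xi}; for the link between filtrations and Okounkov bodies, see \cite{BC}. Detecting the equality case through the degree of $K_Y$ is an idea of Barja, Pardini and Stoppino \cite{BPS2}. The extremal hyperelliptic families are those of Hu and Zhang in \cite[\S 9]{Zh}.

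\subsection{Notation and conventions}
Fibrations are surjective with connected fibers. We write $D_F = D|_F$, and $\CO_X(D) = \CO_X(\lfloor D \rfloor)$ for a $\QQ$-divisor $D$. A normal variety $Y$ has maximal Albanese dimension if its Albanese morphism $Y \to \Pic^0(Y)^\vee$ is generically finite onto its image. Albanese fibers are the fibers of the Stein factorization. A product of spaces of sections means the span of the products of their elements. Lebesgue measure is denoted by $|\cdot|$, standard basis vectors by $\be_i$, and $0 \in \NN$.

\subsection{Structure of the paper}
Section \ref{sec:onevar} solves the extremal problem, and Section \ref{sec:key} contains the key estimate. The inequalities are proved in Sections \ref{sec:anybase} and \ref{sec:main}. The sharpness statements and Theorem \ref{reid} (2) are proved in Section \ref{sec:examples}. Section \ref{sec:equality} treats the equality case.

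\section{An inequality for concave functions} \label{sec:onevar}

Fix an integer $k \ge 1$ and a real number $d > 0$. A \emph{profile} in $[0,d]$ is a sequence $\bs = (s_0, \dots, s_R)$ with $0 = s_0 \le \cdots \le s_R \le d$. For $p \in [0,d]$, let $G_p(x) = 1$ for $0 \le x \le p$ and $G_p(x) = \frac{d-x}{d-p}$ for $p < x \le d$. Then $(k+1)\int_0^d G_p^k = d + kp$. Define
$$
\nu(p) := \sum_{r=0}^R G_p(s_r)^k, \qquad c_k(d; \bs) := \frac{1}{k!} \max_{0 \le p \le d} \frac{\nu(p)}{d+kp}.
$$
The function $\nu$ is convex on each $[s_{r-1}, s_r]$ and constant on $[s_R, d]$. Hence the maximum exists and is attained at some $s_r$. Note that
\begin{equation} \label{easy}
c_k(d;\bs) \ge \frac{1}{k!\, d}, \qquad c_k(Qd; Q\bs) = \frac{c_k(d;\bs)}{Q} \quad (Q > 0).
\end{equation}

\begin{prop} \label{concave}
If $G: [0,d] \to \RR_{\ge 0}$ is concave and non-increasing, then
$$
\sum_{r=0}^R G(s_r)^k \le (k+1)!\, c_k(d;\bs) \int_0^d G^k.
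$$
\end{prop}

\begin{proof}
After replacing $G(d)$ by the left limit, we may assume that $G$ is continuous. Write $G(x)^k = \Psi(z)$ with $z = (1-x/d)^k$. On $(0,d)$, the function $G$ is the infimum of its supporting lines, and these have the form $\alpha + \beta(1-x/d)$ with $\alpha, \beta \ge 0$. By the binomial theorem, $(\alpha + \beta z^{1/k})^k$ is concave in $z$. Thus $\Psi$ is concave, non-decreasing and non-negative on $[0,1]$.

Piecewise linear interpolation now exhibits $\Psi$ as a uniform limit of non-negative combinations of the functions $1$ and $\min\{1, z/z_0\}$ with $0 < z_0 \le 1$. In the variable $x$, these are the functions $G_p^k$. The asserted inequality is linear in $G^k$, and it holds for each $G_p$ by definition.
\end{proof}

\begin{prop} \label{evaluate}
Let $d$ be an integer, and let $\bs$ enumerate $\Gamma_g \cap [0,d]$. Then $c_k(d;\bs) = c(k,d,g)$. If $d \le 2g$ or $g = 0$, the maximum in \eqref{constant} is the first term. If $d \le 2g$ and $k \ge 2$, then $\nu(s_r)/(d+ks_r) < \nu(0)/d$ for all $r \ge 1$.
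\end{prop}

\begin{proof}
Let $s_0 < s_1 < \cdots$ enumerate all of $\Gamma_g$. The gaps $\delta_j = s_j - s_{j-1}$ are non-increasing. We first show that the slopes
$$
\sigma_j := \frac{\nu(s_j) - \nu(s_{j-1})}{\delta_j} \qquad (1 \le j \le R)
$$
are non-decreasing.

Put $m_j = d - s_j$, $\rho_j = (m_j/m_{j-1})^k$ and $T_j = \nu(s_j) - j$. Then $T_R = 1$ and $T_{j-1} = 1 + \rho_j T_j$, so $\delta_j \sigma_j = (1-\rho_j)T_j$. For $m \ge 0$ and $\delta > 0$, set
$$
a(m,\delta) = \frac{\delta}{1 - (\frac{m}{m+\delta})^k}, \qquad b(m,\delta) = \frac{\delta}{(\frac{m}{m-\delta})^k - 1},
$$
where $b(m,\delta) = 0$ if $\delta \ge m$. With $a_j = a(m_j, \delta_j)$ and $b_j = b(m_j, \delta_{j+1})$, we have $b_R = 0$, and the recursion becomes
\begin{equation} \label{recursion}
a_R \sigma_R = 1, \qquad a_j \sigma_j = 1 + b_j \sigma_{j+1} \quad (j < R).
\end{equation}

As a function of $\delta$, $a$ is non-decreasing and $b$ is non-increasing. This is clear for $m = 0$. For $m>0$ it holds because the denominators vanish at $\delta = 0$ and are concave and convex respectively. Moreover,
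$$
(a-b)(m,\delta) = \delta\big(1 + U(m/\delta) - U(m/\delta - 1)\big),
$$
where $U(x) = a(x,1)$ for $x \ge 0$ and $U(x) = 1$ for $x \le 0$. For $x > 0$, the substitution $2x+1 = \coth t$ gives $U'(x) = k (\sinh t / \sinh kt)^2$, which is positive and non-decreasing in $x$. So $U$ is convex, and $a-b$ is non-decreasing in $m$. Therefore $\theta_j := a_j - b_j$ satisfies
$$
\theta_j \ge (a-b)(m_j, \delta_{j+1}) \ge (a-b)(m_{j+1}, \delta_{j+1}) \ge \theta_{j+1} \qquad (j<R).
$$
Also $\theta_R = a_R > 0$ and $\sigma_R = 1/\theta_R$. By \eqref{recursion}, $\sigma_j$ is a convex combination of $1/\theta_j$ and $\sigma_{j+1}$. Descending induction gives $1/\theta_j \le \sigma_j \le \sigma_{j+1}$, as claimed.

It follows that the points $(s_r, \nu(s_r))$ lie on or below the chord joining the first and the last of them. Hence the maximum defining $c_k(d;\bs)$ is attained at $0$ or at $s_R$. If $d \ge 2g$, then $s_R = d$ and $\nu(d) = d+1-g$, which gives \eqref{constant}. For $g = 0$, the trapezoid rule for convex functions yields $\nu(0) \ge \frac{d}{k+1} + \frac12 \ge \frac{d+1}{k+1}$.

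Finally, let $d \le 2g$. Then $d \in \{2R, 2R+1\}$ and $\nu(s_R) = R+1 \ge d+1-g$. The case $R = 0$ is trivial. For $R \ge 1$, the trapezoid rule gives $\nu(0) \ge \frac{d}{2(k+1)} + \frac12$, and so
$$
\frac{\nu(0)}{d} - \frac{R+1}{d+2kR} \ge \frac{d(d-2R) + (k+1)(2kR-d)}{2(k+1)\,d\,(d+2kR)}.
$$
The numerator is $2R(k^2-1)$ for even $d$ and $k(2kR-1)$ for odd $d$. It is non-negative, and positive if $k \ge 2$. The remaining assertions follow.
\end{proof}

\section{Linear series on a fiber and Okounkov bodies} \label{sec:key}

\subsection{Initial data} \label{setting}
Let $(f: X \to Y, L)$ and $H$ be as in Theorem \ref{anybase}. The variety $X$ is smooth along any curve section of a general fiber. A resolution which is an isomorphism over the smooth locus therefore preserves curve sections, as well as global sections and intersection numbers. So we assume that $X$ is smooth.

Fix a smooth point $y \in Y$ such that $f$ is smooth and $L$ is integral near $F = f^{-1}(y)$. Fix sections $h_0, \dots, h_k$ of $H$ such that $h_0(y) \ne 0$ and the $t_i = h_i/h_0$ are local coordinates centered at $y$. A general point $y$ admits such a choice. We trivialize $H$ near $y$ by $h_0$.

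Let $X_i$ be the subvariety defined near $F$ by $t_1 = \cdots = t_i = 0$, so that $X_k = F$. Let $D$ be a $\QQ$-divisor which is integral near $F$, and let $\sigma$ be a nonzero section of $D$. Divide $\sigma$ by the highest possible power $t_1^{u_1}$ and restrict to $X_1$, then divide by $t_2^{u_2}$ and restrict to $X_2$, and so on. This defines the \emph{order} $u \in \NN^k$ of $\sigma$ and its \emph{leading term} in $H^0(F, D_F)$. The leading terms of sections of order $u$, together with $0$, form a subspace $W_u(D)$. We have
\begin{equation} \label{graded}
h^0(X, D) = \sum_u \dim W_u(D), \qquad W_u(D) \cdot W_{u'}(D') \subseteq W_{u+u'}(D+D').
\end{equation}

\begin{defi}
A subspace $V \subseteq H^0(F, L_F)$ \emph{occurs at} $u \in \QQ^k_{\ge 0}$ if there are a divisor $D$ on $X$ and a nonzero $\alpha \in H^0(F, D_F)$ such that
$$
\alpha V^m \subseteq W_{mu}(mL + D)
$$
for all sufficiently divisible $m$. Let $\Omega_L(V) \subseteq \RR^k$ be the convex hull of all such $u$.
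\end{defi}

By \eqref{graded}, $W_u(L)$ occurs at $u$. Multiplying by monomials in the $h_i$, we see that for $l_1, \dots, l_k \in \NN$ with sum $l$,
\begin{equation} \label{box}
\Omega_L(V) + [0,l_1] \times \cdots \times [0,l_k] \subseteq \Omega_{L + lf^*H}(V).
\end{equation}

For $V \ne 0$, put $\deg V = M_V \cdot L_F^{e-1}$, where $M_V$ is the moving part of the linear system given by $V$. We use the same notation for the degree of the moving part of a linear series on a curve. We say that $V$ \emph{respects} a profile $\bs$ if either $V = 0$, or $r = \dim V - 1$ satisfies $r \le R$ and $\deg V \ge s_r$.

\subsection{Key estimate}

\begin{prop} \label{key}
Let $C$ be a curve section of $F$, and let $\bs$ be a profile in $[0,d']$, where $0 < d' \le d$. Let $V_j$ be finitely many subspaces of $H^0(F, L_F)$ whose images $V_j|_C$ in $H^0(C, L_C)$ respect $\bs$. If $\Omega_j \subseteq \Omega_L(V_j)$ are pairwise disjoint measurable sets, then
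$$
\sum_j |\Omega_j| \dim V_j \le c_k(d';\bs)\, L^n.
$$
\end{prop}

\begin{proof}
\textbf{Step 1: the convex bodies.} Let $z_1, \dots, z_{e-1} \in H^0(F, L_F)$ cut out $C$. Extend the flag $X_\bullet$ by the subvarieties of $F$ defined near $C$ by $z_1 = \cdots = z_i = 0$, and finally by a point $x \in C$. These subvarieties are smooth along $C$. The flag gives a valuation with values in $\NN^k \times \NN^{e-1} \times \NN$. Its last $e$ coordinates are the value of the leading term on $F$.

Let $P$ be the sum of $L$ and an ample $\QQ$-divisor, and let $\Delta \subset \RR^n$ be the Okounkov body of $P$. It is compact and convex, and $n!\,|\Delta| = P^n$ by \cite[Theorem 2.3]{LM}. Put
$$
B = \{(u,t) : (u,0,t) \in \Delta\} \subset \RR^{k+1}, \qquad K_i = \{u : (u, \be_i, 0) \in \Delta\} \subset \RR^k
$$
for $1 \le i \le e-1$. Let $B_s \subset \RR^k$ be the set of $u$ over which the fiber of $B$ is non-empty and has length at least $s$. All these sets are compact and convex.

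Since $P$ is ample, for $m$ large and divisible all sections of $mP$ on $F$ and on $C$ extend to $X$. The sections on $C$ show that $\{0\} \times [0,d] \subseteq B$. The product of $z_i^m$ with a section of $m(P-L)$ not vanishing at $x$ shows that $0 \in K_i$.

\textbf{Step 2: counting sections.} Suppose that $V$ occurs at $u$, with data $(D,\alpha)$, and that $V|_C \ne 0$. We claim that $u \in B_\delta$, where $\delta = \deg V|_C$.

Choose a divisor $\Lambda$ on $X$ such that $H^0(X,\Lambda) \to H^0(C, \Lambda_C)$ is onto and $\deg \Lambda_C \ge 2g(C) + d$. Let $M$ be the moving part of $V|_C$. By the base point free pencil trick, $(V|_C)^m \cdot H^0(C,\Lambda_C)$ is the complete series of $mM + \Lambda_C$ plus a fixed divisor. Its dimension thus exceeds $m\delta$. So $V^m \cdot W_0(\Lambda)$ contains sections with values $(0,i)$ and $(0,i')$, where $i' - i \ge m\delta$. If $\beta$ is the value of $\alpha$, then
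$$
(mu, \beta + (0,i)) \quad \text{and} \quad (mu, \beta + (0,i'))
$$
are values of sections of $mL + D + \Lambda$. For $m$ large and divisible they lie in $m\Delta$, because $m(P-L) - D - \Lambda$ is base point free. Dividing by $m$ and passing to a limit proves the claim.

Next, let $0 \ne \sigma \in V$ vanish on $C$, with value $(a,t) \in \NN^{e-1} \times \NN$. Then $a \ne 0$. Dividing successively by the $z_i^{a_i}$ gives a nonzero section of $(1 - \sum a_i)L_C$. As $\deg L_C > 0$, we get $(a,t) = (\be_i, 0)$ for some $i$. The same limit argument, applied to $\alpha\sigma^m$, gives $u \in K_i$.

The dimension of the kernel of $V \to V|_C$ is the number of values taken on it. By convexity, the conclusions above hold for all $u \in \Omega_L(V)$. Since $V_j|_C$ respects $\bs$, each point of $\Omega_j$ lies in at least $\dim V_j$ of the sets $B_{s_0}, \dots, B_{s_R}, K_1, \dots, K_{e-1}$. Hence
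\begin{equation} \label{count}
\sum_j |\Omega_j| \dim V_j \le \sum_{r} |B_{s_r}| + \sum_i |K_i|.
\end{equation}
We have $\lambda B_s + (1-\lambda)B_{s'} \subseteq B_{\lambda s + (1-\lambda)s'}$ for $0 \le \lambda \le 1$, and $0 \in B_s$ for $s \le d'$. By the Brunn--Minkowski inequality, $|B_s|^{1/k}$ is concave on $[0,d']$. It is also non-increasing, and $\int_0^{d'} |B_s|\, ds \le |B|$. By Proposition \ref{concave} and \eqref{easy}, the right side of \eqref{count} is at most
\begin{equation} \label{bracket}
c_k(d';\bs) \Big( (k+1)!\,|B| + k!\, d' \sum_i |K_i| \Big).
\end{equation}

\textbf{Step 3: the volume.} Let $\lambda_0, \dots, \lambda_{e-1} \ge 0$ have sum $1$. The slice of $\Delta$ with middle coordinates $(\lambda_1, \dots, \lambda_{e-1})$ contains the Minkowski sum $\lambda_0 B + \sum_i \lambda_i (K_i \times \{0\})$. Mixed volumes are non-negative and monotone \cite[\S 5.1]{Sc}, and $B \supseteq \{0\} \times [0,d']$. So this slice has volume at least
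$$
\lambda_0^{k+1} |B| + d' \sum_{i} \lambda_0 \lambda_i^k\, |K_i|.
$$
The integrals of $\lambda_0^{k+1}$ and $\lambda_0\lambda_i^k$ over the simplex are $(k+1)!/n!$ and $k!/n!$. Therefore the bracket in \eqref{bracket} is at most $n!\,|\Delta| = P^n$. Let $P$ tend to $L$.
\end{proof}

\section{Proof of Theorem \ref{anybase}} \label{sec:anybase}

We keep the notation of \S \ref{setting}.

\begin{prop} \label{profile}
Let $\bs$ be a profile in $[0,d]$. Assume one of the following:
\begin{itemize}
\item[(a)] $F$ has a curve section $C$, and all subspaces of $H^0(C,L_C)$ respect $\bs$;
\item[(b)] all the spaces $W_u(L)$ respect $\bs$.
\end{itemize}
Then $h^0(X,L) \le c_k(d;\bs)\,(L + kf^*H)^n$.
\end{prop}

\begin{proof}
Put $L^+ = L + kf^*H$ and $W_u = W_u(L)$. The cubes $u + (0,1)^k$ are disjoint, and they lie in $\Omega_{L^+}(W_u)$ by \eqref{box}. Case (a), and case (b) with $e=1$, now follow from \eqref{graded} and Proposition \ref{key} for $L^+$.

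In case (b) with $e \ge 2$, let $P$ be the sum of $L^+$ and an ample $\QQ$-divisor. Choose $q \ge 2$ with $qP$ very ample, and put $Q = q^{e-1}$. Let $X'$ be the intersection of $e-1$ general members of $|qP|$. Then $X'$ and the curve $C = X' \cap F$ are smooth and irreducible, so $X' \to Y$ is a fibration, smooth along $C$.

Since $qP - L$ is ample, cutting one divisor at a time shows that $H^0(F,L_F) \to H^0(C,L_C)$ is injective. Thus $W_u|_C \subseteq W_u(L|_{X'})$ and $\dim W_u|_C = \dim W_u$. The curve $C$ avoids the base loci of the finitely many moving parts $M_{W_u}$, as these have codimension at least two. Hence
$$
\deg W_u|_C = M_{W_u} \cdot C \ge Q \deg W_u, \qquad L \cdot C \ge Qd.
$$
Apply Proposition \ref{key} on $X'$ to the same cubes, with $d' = Qd$ and the profile $Q\bs$. By \eqref{easy},
$$
h^0(X,L) \le c_k(Qd; Q\bs)\, (L^+)^{k+1} \cdot X' = c_k(d;\bs)\, (L^+)^{k+1} P^{e-1}.
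$$
Let $P$ tend to $L^+$.
\end{proof}

Theorem \ref{anybase} (1) follows from case (a), \eqref{classical} and Proposition \ref{evaluate}. For part (2) we need a lemma. Write $\phi_V$ for the rational map defined by $V$.

\begin{lemma} \label{delta}
Let $0 \ne V \subseteq H^0(F,L_F)$. If $\dim \phi_V(F) \le 1$ or $\deg V < d$, then $\deg V \ge \dim V - 1$.
\end{lemma}

\begin{proof}
We may assume $j := \dim \phi_V(F) \ge 1$. On a resolution of $\phi_V$, let $M$ be the base point free moving part, and set $m_i = M^i L_F^{e-i}$. These are integers, with $m_0 = d$, $m_1 = \deg V$ and $m_i \ge m_{i+1}$. The divisor $L_F$ is nef and big on the general fiber of $\phi_V$, so
$$
m_j \ge \deg \phi_V(F) \ge \dim V - j \ge 1.
$$
This settles the case $j = 1$. If $m_1 < m_0$, the Khovanskii--Teissier inequalities $m_i^2 \ge m_{i-1}m_{i+1}$ force $m_0 > m_1 > \cdots > m_j$. Hence $m_1 \ge m_j + j - 1 \ge \dim V - 1$.
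\end{proof}

\begin{proof}[Proof of Theorem \ref{anybase} (2)]
We use induction on $e$, with $\bs = (0, 1, \dots, d)$. For $e = 1$, apply Proposition \ref{profile} (a). Let $e \ge 2$ and $h^0(X,L) > 0$. After blowing up, we may assume that the moving part $|M|$ of $|\lfloor L \rfloor|$ is base point free. Take $y$ general.

Suppose that $\dim \phi_M(F) \le 1$ or $M_F L_F^{e-1} < d$. Up to a fixed divisor, each $W_u(L)$ is a subspace of $H^0(F, M_F)$. It therefore respects $\bs$ by Lemma \ref{delta}, and Proposition \ref{profile} (b) applies.

Otherwise, a general $X' \in |M|$ and its intersection with $F$ are smooth and irreducible. So $(X' \to Y, L|_{X'})$ is a polarized fibration of relative dimension $e-1$ with the same degree $d$. Since $L - M$ is effective,
$$
h^0(X,L) \le 1 + h^0(X', L|_{X'}), \qquad (L+kf^*H)^{n-1} \cdot X' \le (L + kf^*H)^n.
$$
The induction hypothesis finishes the proof.
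\end{proof}

\section{Proof of the main inequalities} \label{sec:main}

\subsection{Relative Clifford inequality} \label{covering}
Let $b: Y \to A$ be the Albanese morphism, assumed generically finite onto its image. Let $q = \dim A$, and let $H = b^*\Theta$ with $\Theta$ very ample. Base change by $[m]: A \to A$ gives $f_{[m]}: X_{[m]} \to Y_{[m]}$ and $b_{[m]}: Y_{[m]} \to A$. These \'etale covers are connected, because $b^*$ is injective on $\Pic^0(A)$.

Let $L_{[m]}$ be the pullback of $L$, and put $H_{[m]} = b_{[m]}^*\Theta$. The polarized fibers are unchanged. The divisor $H_{[m]}$ is big and base point free, and $m^2 H_{[m]}$ is numerically equivalent to the pullback of $H$. Thus, for fixed $l$,
\begin{equation} \label{limit}
\begin{gathered}
h^0(X_{[m]}, L_{[m]}) = \sum_{\alpha \in \Pic^0(A)[m]} h^0(X, \CO_X(L) \otimes f^*b^*\alpha) \ge m^{2q}\, h^0_f(X,L), \\
(L_{[m]} + l f_{[m]}^*H_{[m]})^n = m^{2q}\,(L + l m^{-2} f^*H)^n.
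\end{gathered}
\end{equation}
Apply Theorem \ref{anybase} on $X_{[m]}$, divide by $m^{2q}$, and let $m \to \infty$. Together with Proposition \ref{evaluate}, this proves Theorem \ref{main} (1) and (2). \qed

\medskip
The same limit in Proposition \ref{profile} gives
\begin{equation} \label{limitprofile}
h^0_f(X,L) \le c_k(d;\bs)\, L^n
\end{equation}
if, for general $F$, either (a) holds or all subspaces of $H^0(F,L_F)$ respect $\bs$.

\subsection{Volume inequality}

\begin{proof}[Proof of Theorem \ref{reid} (1)]
We may assume that $X$ dominates a minimal model $X_0$ \cite{BCHM}, and that its Albanese map $a$ factors through a fibration $f: X \to Y$ onto a smooth $k$-fold. Terminal singularities have codimension at least three, so we may also assume that $F$ is a smooth minimal surface. Let $L$ be the pullback of $K_{X_0}$. Then $L^n = \vol(K_X)$, $L_F = K_F$, $d = K_F^2$ and $h^0_f(X,L) = h^0_f(X,K_X)$.

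We claim that every nonzero $V \subseteq H^0(F,K_F)$ has $\deg V \ge 2\dim V - 4$. If $\phi_V(F)$ is a surface and $M$ is the moving part on a resolution of $\phi_V$, then $\deg V \ge M^2 \ge 2\dim V - 4$, because $\kappa(F) \ge 0$ (see \cite[Proposition 2.1]{CTV}). If $\phi_V(F)$ is a curve, then $M_V$ is numerically a sum of at least $\dim V - 1$ copies of a moving curve $\Sigma$. The claim is clear if $K_F\Sigma \ge 2$. If $K_F\Sigma = 1$, then $\Sigma^2$ is odd, hence positive. The Hodge index theorem gives $K_F^2 = 1$, and Noether's inequality gives $\dim V \le 2$. This proves the claim.

So all subspaces respect $\bs = (0,0,2,4,\dots,2\lfloor d/2 \rfloor)$. For this profile, $\nu(p) \le 2 + \frac12\int_0^d G_p^k$. By \eqref{limitprofile},
$$
h^0_f(X,K_X) \le \Big( \frac{1}{2(k+1)!} + \frac{2}{k!\,d} \Big) \vol(K_X).
$$
By generic vanishing \cite{Ha}, $\chi(R^ia_*\omega_X) = h^0(R^ia_*\omega_X \otimes \alpha) \ge 0$ for general $\alpha \in \Pic^0(X)$. By \cite{Ko}, $R^ia_*\omega_X = 0$ for $i > 2$, and $\chi(R^2a_*\omega_X) = \chi(Y,\omega_Y)$. Hence
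$$
\chi(X,\omega_X) \le h^0_f(X,K_X) + \chi(Y,\omega_Y).
$$
If $\chi(Y,\omega_Y) > 0$, then $Y$ is of general type \cite{EL}. Kawamata's product formula \cite{Ka2} and the Severi inequality \cite[Corollary B]{Ba} then give
$$
\frac{\vol(K_X)}{n!} \ge \frac{\vol(K_Y)}{k!} \cdot \frac{d}{2} \ge d\, \chi(Y,\omega_Y).
$$
Combining these estimates proves (1).
\end{proof}

Thus for $n-k=2$ one can take $a_m = \big(\frac{1}{2(k+1)!} + \frac{3}{k!\,m}\big)^{-1}$ in Question \ref{question}. The case $n-k=1$ is \cite[Theorem 1.1]{Zh}.

\subsection{Slope inequality} \label{hn}
We allow any $k$ here, for use in Section \ref{sec:equality}. In \S \ref{setting}, assume that $Y$ is smooth, and choose $h_1, \dots, h_{k-1}$ general before choosing $y$. They cut out a smooth curve $T \subseteq Y$ of genus $\gamma$, with smooth preimage $S = X_{k-1}$. The first $k-1$ steps of the construction give spaces of leading terms
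$$
U_w \subseteq H^0(S, L_w), \qquad L_w = \big(\lfloor L \rfloor - (w_1 + \cdots + w_{k-1}) f^*H\big)|_S,
$$
indexed by $w \in \NN^{k-1}$, with $\sum_w \dim U_w = h^0(X,L)$.

Given $U_w \ne 0$, let $E \subseteq f_*\CO_S(L_w)$ be the subsheaf that it generates. If $k = 1$, we also allow $E = f_*\CO_X(L)$. Let $E_1 \subset \cdots \subset E_l = E$ be the Harder--Narasimhan filtration, with slopes $\mu_1 > \cdots > \mu_l$. Now choose $y \in T$ general. The fiber of $E_j$ at $y$ is then a subspace $V_j \subseteq H^0(F,L_F)$.

\begin{lemma} \label{occurs}
If $\mu_j \ge 0$, then $\{w\} \times [0,\mu_j] \subseteq \Omega_L(V_j)$ and $d\mu_j \le L^{e+1} \cdot S$.
\end{lemma}

\begin{proof}
Let $t \in \{0,\mu_j\}$, and let $m$ be divisible. The minimal slope of $\Sym^m E_j \otimes \CO_T(2\gamma H - mty)$ is at least $2\gamma$, so this bundle is globally generated. Hence each nonzero element of $V_j^m$ is the leading term of a section $\sigma$ of $mL_w + 2\gamma f^*H$ on $S$ which vanishes to order $mt$ along $F$. In particular, $L|_S - \mu_j F$ is pseudo-effective. Intersecting with $L^e$ gives the second assertion. If $k = 1$, then $S = X$, and the first assertion follows too.

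For $k \ge 2$, let $\mathfrak b$ be the base ideal of $U_w$. By construction, $\sigma$ vanishes along $\mathfrak b^m$. Apply Serre vanishing, on $S \times \mathrm{Spec}\,\Sym\, U_w$, to the kernel of the surjection $\CO_S \otimes \Sym\, U_w \to \bigoplus_m \mathfrak b^m(mL_w)$. For a sufficiently ample $\Lambda$ on $X$ and $D = \Lambda + 2\gamma f^*H$, we get
$$
H^0(S, \mathfrak b^m(mL_w + D)) = U_w^m \cdot H^0(X,D)|_S \qquad \text{for all } m \ge 0.
$$
Pick $\alpha \in H^0(X,\Lambda)$ with $\alpha|_F \ne 0$. Then $\alpha\sigma$ is the leading term on $S$ of a section of $mL + D$ of order $mw$. Thus $\alpha|_F V_j^m \subseteq W_{(mw,mt)}(mL+D)$, and $V_j$ occurs at $(w,t)$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{slope}]
Take $E = f_*\CO_X(L)$. Put $\mu_j^+ = \max\{\mu_j, 0\}$ and $\mu_{l+1}^+ = 0$. By Lemma \ref{occurs} and \eqref{classical}, Proposition \ref{key} applies to the intervals $\Omega_j = (\mu_{j+1}^+, \mu_j^+)$. Therefore
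$$
\deg E \le \sum_j (\mu_j^+ - \mu_{j+1}^+) \dim V_j \le c(1,d,g)\, L^n,
$$
as required.
\end{proof}

\section{Examples} \label{sec:examples}

\subsection{A double cover} \label{double}
We recall the construction of Hu and Zhang from \cite[\S 9.1]{Zh}, over a general base. Let $Z$ be smooth, let $D$ be a big divisor with $|2D|$ base point free, and let $g \ge 0$. On $\Sigma = \PP_Z(\CO \oplus \CO(2D))$, let $\xi$ be the tautological class and $\Sigma_0 \in |\xi - 2D|$ the section on which $\xi$ is trivial. A general $\Sigma_1 \in |(2g+1)\xi|$ is smooth and disjoint from $\Sigma_0$. The double cover $X \to \Sigma$ given by $\Sigma_0 + \Sigma_1 \sim 2((g+1)\xi - D)$ is smooth, and $\pi: X \to Z$ is a fibration of genus $g$.

Let $M_0$ and $M_1$ be the reduced preimages of $\Sigma_0$ and $\Sigma_1$, and put $N = M_0 + \pi^*D$. Then $2N$ is the pullback of $\xi$, so it is base point free, and
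$$
N^{\dim X} = D^{\dim Z}, \qquad M_1 \sim (2g+1)N, \qquad K_X \sim \pi^*(K_Z + D) + (2g-2)N.
$$
For each $s \in \Gamma_g$, some member of $|sN|$ does not contain $M_0$. Adding $(d-s)M_0$ to it, we obtain a map
\begin{equation} \label{inject}
\bigoplus_{s \in \Gamma_g,\ s \le d} \CO_Z((d-s)D) \longrightarrow \pi_*\CO_X(dN).
\end{equation}
It is injective, because the orders along $M_0$ are distinct. Both sides have the same rank by \eqref{classical}.

\subsection{Sharpness of Theorems \ref{main} and \ref{slope}}
Let $A$ be an abelian variety of dimension $k$, and let $\Theta$ be very ample on $A$.

First let $e = 1$. Take $(Z,D) = (A,\Theta)$ above and $L = dN$. Then $L^n = d^{k+1}\Theta^k$, and \eqref{inject} gives $h^0_f(X,L) \ge \sum_s (d-s)^k\, \Theta^k/k!$. This realizes the first term of \eqref{constant}. For the second term, take $X = A \times C$ and $L = \Theta \boxtimes L_C$, where $C$ has genus $g$ and $\deg L_C = d$. Then $L^n = (k+1)d\,\Theta^k$ and $h^0_f(X,L) \ge (d+1-g)\Theta^k/k!$. When $k = 1$, the same lower bounds hold for $\deg f_*\CO_X(L)$.

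For $e \ge 2$, start from one of these pairs $(X,L)$, and pass to $X' = \PP_X(\CO_X(L) \oplus \CO_X^{e-1})$ with its tautological class $L'$. This class is nef, has degree $d$ on the fibers over $A$, and satisfies $L'^{\,k+e} = L^{k+1}$. Its direct image on $A$ is $f_*\CO_X(L) \oplus \CO_A^{e-1}$. The $e-1$ sections coming from the trivial summands cut out a copy of $X$, so the general fiber has a curve section of genus $g$. Hence all the bounds are attained.

Finally, let $e \ge 2$, and let $(Z,D)$ be the extremal example just constructed for $(n-1,k,d)$ and genus $0$. The system $|2D|$ is base point free. Apply \S \ref{double} to it with $g \gg 0$. The pair $(X,N)$ has the same volume and fiber degree over $A$ as $(Z,D)$, and $N \ge \pi^*D$. So it attains the bound in Theorem \ref{main} (2). Moreover,
$$
K_X - N \sim \pi^*(K_Z + (2g-3)D) + (2g-4)M_0 + N
$$
is big. This completes the proofs of Theorems \ref{main} and \ref{slope}. \qed

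\subsection{Proof of Theorem \ref{reid} (2)}
We use families of weighted hypersurfaces, as is done over curves in \cite{CP, CTV}. For $r = 2$ below, the Albanese fibers are simple fibrations in $(1,2)$-surfaces in the sense of Coughlan and Pignatelli \cite{CP}.

Put $r = n-k-1 \ge 2$. Let $Z = A \times \PP^1$ and $H = \Theta \boxtimes \CO(m)$, with $m \ge 2$. Choose weights $w_0, \dots, w_{r+1}$, integers $a_0, \dots, a_{r+1}$, and a polynomial $Q$ of weighted degree $\delta = 1 + \sum w_i$ as follows.
\begin{itemize}
\item For $r = 2$: $w = (1,1,2,5)$, $a = (11,1,4,4)$, $\delta = 10$, and $Q = x_0^3x_1^7 + x_2^5 + x_3^2$.
\item For $r \ge 3$: $w = (1,2,2,3,6,\dots,6,6r-9)$ with $r-3$ entries equal to $6$, $a = (2,1,\dots,1)$, $\delta = 12r-18$, and $Q = \sum_{i \ge 1} x_i^{\delta/w_i}$.
\end{itemize}
In both cases $\sum w_ia_i = \delta a_{r+1}$. Let $\pi: \PP \to Z$ be the Proj of $\Sym \bigoplus_i \CO_Z(w_ia_iH)$, with the $i$-th summand in degree $w_i$, and let $\xi$ be the class of $\CO(1)$. Then $x_i$ is a section of $w_i(\xi - a_iH)$, and $Q$ is a section of $\delta(\xi - a_{r+1}H)$. Choose a section $t$ of $\delta(a_0 - a_{r+1})H$ with smooth zero divisor, and set
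$$
X = \{Q + t x_0^\delta = 0\} \subset \PP.
$$

\textbf{Singularities.} Locally over $Z$, the variety $X$ is the quotient by $\mathbb G_m$ of the hypersurface $\hat X \subset Z \times (\mathbb A^{r+2} \setminus 0)$ with the same equation.

For $r = 2$, the action is free. The Jacobian criterion shows that $\hat X$ is singular only along $x_0 = x_2 = x_3 = 0$. There its equation is $(\text{unit})\, x_0^3 + x_2^5 + x_3^2$, which defines the product of an $E_8$ singularity with a smooth germ.

For $r \ge 3$, $\hat X$ is smooth. It misses the $x_{r+1}$-axis, so all stabilizers consist of sixth roots of unity. Such a root $\zeta$ fixes the equation. Up to eigenvalues $1$, it therefore acts on the tangent space of $\hat X$ with eigenvalues $\zeta, \zeta^2, \zeta^2, \zeta^3, \zeta^3$. For $\zeta = \exp(2\pi \sqrt{-1}\, j/6)$ with $j = 1, \dots, 5$, the ages are $\frac{11}{6}, \frac53, \frac32, \frac43, \frac{19}{6}$. Hence $X$ is terminal by the Reid--Tai criterion \cite{Re}.

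In both cases $X$ has canonical singularities, and the action is free in codimension one.

\textbf{Invariants.} Adjunction gives $K_X = \xi + \pi^*K_Z$. This is nef, because $\xi - H$ and $H + K_Z$ are nef. Put $D_i = a_iH + K_Z$. The sections $x_0, \dots, x_r$ have no common zero on $X$, so $\prod_{i=0}^r (K_X - \pi^*D_i) = 0$. It follows that
$$
\pi_*(K_X^{r+j}) = v\, \mathsf h_j(D_0, \dots, D_r),
$$
where $\mathsf h_j$ is the complete symmetric polynomial of degree $j$, and $v = \delta/\prod w_i = 6^{2-r}$ is the canonical volume of a fiber of $X \to Z$.

Since $r \ge 2$, we have $\pi_*\CO_X = \CO_Z$ and $R^1\pi_*\CO_X = 0$. So $X \to A$ is the Albanese map. Its general fiber has volume $v\sum_{i=0}^r (a_im - 2)$, which tends to infinity with $m$. As $H^{k+1} = (k+1)m\,\Theta^k$, we also have
$$
K_X^n = v\, \mathsf h_{k+1}(a_0, \dots, a_r)\,(k+1)\,m\,\Theta^k + O(1).
$$
Finally, $\chi(\omega_\PP) = \pm\chi(\CO_Z) = 0$ and $\omega_\PP(X) = \CO(1) \otimes \pi^*\omega_Z$. The adjunction sequence gives
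$$
\chi(X,\omega_X) = \sum_{w_i = 1} \chi(Z, D_i) \ge a_0^k(a_0m - 1)\, \frac{\Theta^k}{k!}.
$$
Therefore
$$
\limsup_{m \to \infty} \frac{K_X^n}{(k+1)!\,\chi(X,\omega_X)} \le v\, \mathsf h_{k+1}\Big(1, \frac{a_1}{a_0}, \dots, \frac{a_r}{a_0}\Big) \le v \prod_{i=1}^r \Big(1 - \frac{a_i}{a_0}\Big)^{-1}.
$$
The right side is $\frac{121}{70}$ for $r = 2$, and $36 \cdot 3^{-r} \le \frac43$ for $r \ge 3$. Both are less than $\frac74$, so resolutions of $X$ with $m \gg 0$ have the required properties. \qed

\section{Proof of Theorem \ref{equality}} \label{sec:equality}

\begin{prop} \label{gain}
In Theorem \ref{anybase} (1), let $Y$ be smooth, and let $0 < \eta \le \frac12$ satisfy
\begin{equation} \label{eta}
2\eta\, L^{e+1}(f^*H)^{k-1} \le d\, K_Y H^{k-1}.
\end{equation}
Then $h^0(X,L) \le (1-\eta)\, c(k,d,g)\,(L + (k+1)f^*H)^n$.
\end{prop}

\begin{proof}
We use the notation of \S \ref{hn}, with $E$ generated by $U_w$. All $\mu_j$ are non-negative. Since $2\gamma - 2 \ge K_YH^{k-1}$, Lemma \ref{occurs} and \eqref{eta} give $\eta\mu_j \le \gamma - 1$.

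A semistable bundle of rank $\rho$ and slope $\mu$ on $T$ has $h^0 \le \rho(\mu/2 + 1)$ if $0 \le \mu \le 2\gamma-2$ \cite[Theorem 2.1]{BGN}, and $h^0 = \rho(\mu + 1 - \gamma)$ if $\mu > 2\gamma - 2$. For $\mu = \mu_j$, both values are at most $(1-\eta)\rho(\mu + 2)$. Setting $\mu_{l+1} = -2$ and summing by parts, we get
$$
\dim U_w \le h^0(T,E) \le (1-\eta) \sum_j (\mu_j - \mu_{j+1}) \dim V_j.
$$
By Lemma \ref{occurs} and \eqref{box}, the box $(w + (0,1)^{k-1}) \times (\mu_{j+1} + 2, \mu_j + 2)$ lies in $\Omega_{L + (k+1)f^*H}(V_j)$. These boxes are disjoint as $w$ and $j$ vary. Sum over $w$ and apply Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}]
Suppose that $Y$ is not birational to an abelian variety. Pass to smooth models of $X$ and $Y$, keeping the map $b$ and the divisor $H$ of \S \ref{covering}. Since $Y$ has maximal Albanese dimension, $\kappa(Y) \ge 1$ by \cite{Ka1}. Hence $K_YH^{k-1} > 0$, and some $\eta > 0$ satisfies \eqref{eta}. On the cover $X_{[m]}$, both sides of \eqref{eta} are multiplied by $m^{2q-2(k-1)}$, so the same $\eta$ works for every $m$. Proposition \ref{gain} and \eqref{limit} give
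$$
h^0_f(X,L) \le (1-\eta)\, c(k,d,g)\, L^n < c(k,d,g)\, L^n.
$$

Now let $k \ge 2$ and $3 \le d \le 2g$, and suppose that the curve section $C$ is not hyperelliptic. Let $\bs'$ be obtained from $\Gamma_g \cap [0,d]$ by replacing $2$ with $3$. Every subspace of $H^0(C,L_C)$ respects $\bs'$. This replacement lowers $\nu(0)$ and raises no $\nu(p)$. By Proposition \ref{evaluate} and the piecewise convexity of $\nu$, the point $p = 0$ was the only maximizer of $\nu(p)/(d+kp)$. Hence $c_k(d;\bs') < c(k,d,g)$, and \eqref{limitprofile} concludes the proof.
\end{proof}

Theorem \ref{equality} gives necessary conditions only, and we leave the full classification open.

\begin{ques}
Let $e = 1$, $k \ge 2$ and $3 \le d \le 2g$. If equality holds in Theorem \ref{main} (1) with $L$ big, is $X$ birationally a double cover of a split $\PP^1$-bundle over an abelian variety, with $L$ numerically proportional to the pullback of the tautological class?
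\end{ques}

\end{document}
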